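# A short proof of the Maillard–Wintenberger moment criterion for random coefficient AR(∞)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maillard and Wintenberger gave necessary conditions and sufficient conditions for a non-negative random coefficient AR(∞) process to have a finite moment of order $\theta>0$. We give a short, self-contained proof of their theorem for all $\theta$ and under both of their independence assumptions. Their estimates on "open pairs" of paths are replaced by one drift argument. Since that argument works for every exponent $\theta\ge1$, it also gives a necessary and sufficient condition for each such moment. This answers their question on moments of integer order $k\ge3$.

## 1. Introduction

### The model

Let $(A_j)_{j\ge1}$ and $B$ be non-negative random variables with $\mathbb P(B>0)>0$, and put $S=\sum_jA_j$. Consider

$$X_t=\sum_{j\ge1}A_{t,j}X_{t-j}+B_t\quad(t\ge0),\qquad X_t=0\quad(t<0).$$

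As in [MW], we make one of two assumptions.

* **(A1)** The vectors $((A_{t,j})_{j\ge1},B_t)$, $t\in\mathbb Z$, are iid copies of $((A_j)_{j\ge1},B)$.
* **(A2)** The vectors $(A_{t+j,j})_{j\ge1}$, $t\in\mathbb Z$, are iid copies of $(A_j)_{j\ge1}$. The $B_t$ are iid copies of $B$, independent of these vectors.

Dependence within a vector is arbitrary.

For integers $m<n$, give the *edge* $(m,n)$ the weight $a_{mn}=A_{-m,n-m}$, and put $b_n=B_{-n}$. A *path* $s$ is a finite increasing sequence of integers. Its weight $w(s)$ is the product of the weights of its edges. Let $W_n$ be the total weight of the paths from $0$ to $n$, so that

$$W_0=1,\qquad W_n=\sum_{0\le m<n}W_m\,a_{mn}\quad(n\ge1).\tag{1}$$

Unrolling the recursion and shifting time by $t$ shows that $X_t$ has the law of $\sum_{n=0}^tW_nb_n$. Hence $X_t$ converges in law to

$$X=\sum_{n\ge0}W_nb_n\in[0,\infty].$$

### The theorem

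For $m<n$, let $\mathscr C(m,n)$ be the set of ordered pairs of paths from $m$ to $n$ whose only common vertices are $m$ and $n$. The elements of $\mathscr C=\bigcup_{n\ge1}\mathscr C(0,n)$ are called *closed pairs*. For $Y\ge0$ and $p>0$ write $\|Y\|_p=(\mathbb EY^p)^{1/p}$, and define

$$\phi_1(\theta)=\log\sum_j\mathbb EA_j^\theta,\qquad \phi_2(\theta)=\log\sum_{(s,t)\in\mathscr C}\mathbb E\big[(w(s)w(t))^{\theta/2}\big],$$

$$\tilde\phi_1(\theta)=\log\sum_j\|A_j\|_\theta,\qquad \tilde\phi_2(\theta)=\log\sum_{(s,t)\in\mathscr C}\|w(s)w(t)\|_{\theta/2}.$$

**Theorem 1** (the main theorem of [MW, §2]). *Assume (A1) or (A2), and let $\theta>0$.*

1. *If $\theta\ge2$ and $\phi_2(\theta)\ge0$, or if $\theta\le2$ and $\tilde\phi_2(\theta)\ge0$, then $\mathbb EX^\theta=\infty$.*
2. *We have $\mathbb EX^\theta<\infty$ if the following three conditions hold.*
   * *(a) Either $\theta\le2$, $\phi_1(\theta/2)<0$ and $\phi_2(\theta)<0$; or $\theta\ge2$, $\tilde\phi_1(\theta/2)<0$ and $\tilde\phi_2(\theta)<0$.*
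   * *(b) Under (A1) only: $\sum_{i,j\ge1}\mathbb E[A_i^{\theta/2}A_j^{\theta/2}]^{\min(1,2/\theta)}<\infty$.*
   * *(c) $\mathbb EB^\theta<\infty$.*

### Previous work

For recursions of finite order, tails and moments are described by Kesten's theory [K]. An explicit second-moment criterion is due to Nicholls and Quinn [NQ] and Pham [P].

For infinite order, Doukhan and Wintenberger [DW] showed that, under (A1), $\tilde\phi_1(\theta)<0$ and $\mathbb EB^\theta<\infty$ suffice when $\theta\ge1$. The ARCH(∞) model is the case of (A2) in which $B$ is constant and all $A_j$ are multiples of one random variable. There, Giraitis and Surgailis [GS] obtained the exact second-moment condition by an orthogonal expansion.

The only proof of Theorem 1 that I know of is the original one. It expands $X^2$ over all pairs of paths, splits each pair into a string of closed pairs followed by an "open" pair, and estimates the sum over open pairs. In [MW, §2.1] the authors explain that they could not extend this last estimate to $k$-tuples of paths. They leave open the corresponding sufficient condition for moments of order $k\ge3$.

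### What is new

The proof in Section 2 needs no open pairs. It rests on the following observation. By (1), the weight at a vertex equals the weight flowing into it. On average, a vertex sends out only the fraction $\mathbb ES<1$ of its weight. This imbalance is a negative drift, and it reduces the finiteness of $\mathbb EX^\theta$ to that of $\sum_n\mathbb EW_n^\theta$. The latter sum is controlled by a renewal equation.

The argument is the same under (A1) and (A2), and for $\theta=2$ and $\theta>2$. It uses only conditional expectation and the inequalities of Hölder, Jensen and Minkowski (including the reverse Minkowski inequality).

The proof also gives a new result. For an integer $k\ge1$, put

$$\gamma_k=\sum_{n\ge1}\ \sum_{(s^1,\dots,s^k)}\mathbb E\big[w(s^1)\cdots w(s^k)\big].$$

The inner sum runs over the $k$-tuples of paths from $0$ to $n$ such that only $0$ and $n$ belong to all $k$ paths. Thus $\gamma_1=\mathbb ES$ and $\gamma_2=e^{\phi_2(2)}$.

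**Theorem 2.** *Assume (A1) or (A2), and let $\theta\ge1$. Then $\mathbb EX^\theta<\infty$ if and only if*

$$\mathbb ES<1,\qquad \mathbb EB^\theta<\infty,\qquad \sum_{n\ge0}\mathbb EW_n^\theta<\infty,\qquad\text{and, under (A1), }\ \mathbb ES^\theta<\infty.\tag{H}$$

*If $\theta=k$ is an integer, then $\sum_n\mathbb EW_n^k<\infty$ if and only if $\gamma_k<1$.*

## 2. Proof of Theorem 1

Sums such as $\sum_{n<N}$ start at $0$, and $0\cdot\infty=0$.

### 2.1 A drift lemma

**Lemma 3.** *Let $\theta\ge1$ and $0\le\rho<1$, and let $(\mathcal F_n)$ be a filtration. Let $Y_n\ge0$ be $\mathcal F_{n+1}$-measurable with $\sum_n\mathbb EY_n^\theta<\infty$, and put $V_n=\mathbb E[Y_n\mid\mathcal F_n]$. Suppose that almost surely*

$$\sum_{n<N}V_n\le\rho\Big(1+\sum_{n<N}Y_n\Big)\quad\text{for all }N\ge1.\tag{2}$$

*Then $\sum_nY_n\in L^\theta$.*

*Proof.* Put $\varepsilon=(1-\rho)/3$, $D_n=(1-2\varepsilon)Y_n-V_n$ and $R_N=1+\sum_{n<N}D_n$. By (2),

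$$R_N>\varepsilon\sum_{n<N}Y_n\ge0.$$

By monotone convergence it therefore suffices to bound $\mathbb ER_N^\theta$ uniformly in $N$.

There is a constant $K=K(\theta,\varepsilon)$ such that

$$|r+d|^\theta\le r^\theta+\theta r^{\theta-1}(d+\varepsilon|d|)+K|d|^\theta\qquad(r>0,\ d\in\mathbb R).$$

Indeed, by homogeneity we may take $r=1$. For $d$ near $0$ the inequality holds because $|1+d|^\theta=1+\theta d+o(|d|)$. Away from $0$, every term is $O(|d|^\theta)$.

Apply this with $r=R_n$ and $d=D_n$. Since $|D_n|\le Y_n+V_n$, we have $D_n+\varepsilon|D_n|\le(1-\varepsilon)(Y_n-V_n)$. Hence

$$R_{n+1}^\theta\le R_n^\theta+\theta(1-\varepsilon)R_n^{\theta-1}(Y_n-V_n)+K(Y_n+V_n)^\theta.$$

Jensen's inequality gives $\|V_n\|_\theta\le\|Y_n\|_\theta$, so all terms are integrable by Hölder's inequality. The middle term has mean zero because $R_n$ is $\mathcal F_n$-measurable. Taking expectations and summing gives $\mathbb ER_N^\theta\le1+2^\theta K\sum_n\mathbb EY_n^\theta$. ∎

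### 2.2 The flow along the edges

We reveal the weights step by step. At step $n\ge0$ we reveal $b_n$ and the weights of the edges in

$$E_n=\begin{cases}\{(n,l):l>n\}&\text{under (A1)},\\ \{(m,n+1):0\le m\le n\}&\text{under (A2)}.\end{cases}$$

In both cases, different steps reveal independent families. The sets $E_n$ partition the edges between non-negative integers, and

$$(m,l)\in E_n\ \Longrightarrow\ m\le n<l.\tag{3}$$

Let $\mathcal F_n$ be generated by the steps before step $n$. By (3), the variables $W_0,\dots,W_n$ are $\mathcal F_n$-measurable. Also by (3), the family consisting of $b_n$ and all $a_{ml}$ with $m\ge n$ is independent of $\mathcal F_n$.

**Proposition 4.** *If $\theta\ge1$ and (H) holds, then $\mathbb EX^\theta<\infty$.*

*Proof.* Multiplying all $B_t$ by a small positive constant, we may assume that $\rho:=\mathbb ES+\mathbb EB<1$. Let

$$Y_n=W_nb_n+\sum_{(m,l)\in E_n}W_m\,a_{ml},$$

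the flow revealed at step $n$. It is $\mathcal F_{n+1}$-measurable. Under (A1), $Y_n$ is $W_n$ times an independent copy of $B+S$. Under (A2), $Y_n=W_nb_n+W_{n+1}$. Either way, (H) gives $\sum_n\mathbb EY_n^\theta<\infty$. Moreover,

$$V_n=\mathbb E[Y_n\mid\mathcal F_n]=W_n\,\mathbb EB+\sum_{(m,l)\in E_n}W_m\,\mathbb EA_{l-m}.$$

By (3), every edge revealed before step $N$ starts before $N$, and every edge that ends before $N$ is revealed before step $N$. These two facts and (1) give

$$\sum_{n<N}V_n\ \le\ \rho\sum_{m<N}W_m\ =\ \rho\Big(1+\sum_{0\le m<l<N}W_m\,a_{ml}\Big)\ \le\ \rho\Big(1+\sum_{n<N}Y_n\Big).$$

Lemma 3 applies, and $X\le\sum_nY_n$. ∎

### 2.3 The renewal equation

Put $p=\theta/2$. On non-negative variables, $\|\cdot\|_p$ is multiplicative over independent factors. It is countably subadditive if $p\ge1$ (Minkowski), and countably superadditive if $p\le1$ (reverse Minkowski). Set

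$$u_n=\|W_n^2\|_p,\qquad c_n=\sum_{(s,t)\in\mathscr C(0,n)}\|w(s)w(t)\|_p,\qquad U=\sum_{n\ge0}u_n,\qquad c=\sum_{n\ge1}c_n=e^{\tilde\phi_2(\theta)}.$$

For $n\ge1$, cut each pair of paths from $0$ to $n$ at its last common vertex $m<n$. This gives

$$W_n^2=\sum_{m<n}\ \sum_{(s,t)\in\mathscr C(m,n)}W_m^2\,w(s)w(t).\tag{4}$$

In each term, $W_m$ is $\mathcal F_m$-measurable and $w(s)w(t)$ is independent of $\mathcal F_m$. We have $u_0=1$, and by shift invariance, for $n\ge1$,

$$u_n\ge\sum_{m<n}u_mc_{n-m}\quad\text{if }\theta\le2,\qquad\qquad u_n\le\sum_{m<n}u_mc_{n-m}\quad\text{if }\theta\ge2.\tag{5}$$

**Part 1 for $\theta\le2$.** Summing (5) gives $U\ge1+cU$. Since $c\ge1$, this forces $U=\infty$. From $X^2\ge\sum_nW_n^2b_n^2$ we get $\|X^2\|_p\ge U\|B^2\|_p=\infty$.

**Part 2 for $\theta\ge2$.** By (5), the partial sums $U_N=\sum_{n\le N}u_n$ satisfy $U_N\le1+cU_{N-1}$. Since $c<1$, induction gives $U\le1/(1-c)$. Hence

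$$\sum_n\mathbb EW_n^\theta=\sum_nu_n^p\le U^p<\infty.$$

By (a), $\mathbb ES\le\sum_j\|A_j\|_p<1$. Under (A1), condition (b) gives $\|S^2\|_p\le\sum_{i,j}\|A_iA_j\|_p<\infty$. Together with (c), this is (H), and Proposition 4 applies.

**The remaining two cases.** Let $X'$ be defined like $X$, but from $A_{t,j}^p$ and $B_t^p$. For this model, the values of $\tilde\phi_1(1)$ and $\tilde\phi_2(2)$ are the original $\phi_1(\theta/2)$ and $\phi_2(\theta)$. We apply to $X'$ the two cases just proved, with exponent $2$.

* In part 1 with $\theta\ge2$, superadditivity of $x\mapsto x^p$ gives $X^p\ge X'$. So $\mathbb EX^\theta\ge\mathbb E(X')^2=\infty$.
* In part 2 with $\theta\le2$, subadditivity gives $X^p\le X'$. Conditions (a)–(c) are exactly those for $X'$ with exponent $2$. So $\mathbb EX^\theta\le\mathbb E(X')^2<\infty$.

This proves Theorem 1. ∎

## 3. Proof of Theorem 2

Let $k\ge1$ be an integer, and let $\gamma_{k,n}$ be the $n$-th term of the series defining $\gamma_k$. As in (4), cut each $k$-tuple of paths from $0$ to $n$ at the last vertex $m<n$ common to all of them. Taking expectations gives

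$$\mathbb EW_n^k=\sum_{m<n}\mathbb E[W_m^k]\,\gamma_{k,n-m}\qquad(n\ge1).$$

The two summation arguments following (5) now show that $\sum_n\mathbb EW_n^k<\infty$ if and only if $\gamma_k<1$.

The sufficiency of (H) is Proposition 4. Conversely, suppose that $\mathbb EX^\theta<\infty$, and recall that $\mathbb P(B>0)>0$.

* We have $\mathbb EX^\theta\ge\sum_n\mathbb E(W_nb_n)^\theta=\mathbb EB^\theta\sum_n\mathbb EW_n^\theta$. Both factors are positive, so both are finite.
* We have $\mathbb EX=\mathbb EB\sum_n\mathbb EW_n<\infty$. The case $k=1$ above gives $\mathbb ES=\gamma_1<1$.
* Under (A1), $X\ge\sum_{j\ge1}a_{0j}b_j$, so $\mathbb E[X\mid\mathcal F_1]\ge\mathbb EB\sum_ja_{0j}$. Jensen's inequality gives $(\mathbb EB)^\theta\,\mathbb ES^\theta\le\mathbb EX^\theta<\infty$.

Thus (H) holds. ∎

In [MW, §2.1], where $B=1$, the authors observe that $\gamma_k<1$ is necessary for $\mathbb EX^k<\infty$. They guess that it is sufficient together with some further moment conditions. Theorem 2 identifies these conditions as $\mathbb ES<1$ and, under (A1), $\mathbb ES^k<\infty$, and shows that they are necessary.

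The proof also shows that, for $\theta\ge2$, two hypotheses of Theorem 1 can be weakened. The condition $\tilde\phi_1(\theta/2)<0$ can be replaced by $\mathbb ES<1$, and (b) by $\mathbb ES^\theta<\infty$.

## 4. Comparison with the original proof

The path expansion, the idea of cutting at common vertices, the use of the two Minkowski inequalities and the substitution $A\mapsto A^{\theta/2}$ all come from [MW]. The differences are as follows.

| | Proof in [MW] | Proof above |
|---|---|---|
| Pairs considered | all pairs of paths | pairs with a common endpoint |
| Decomposition | any number of closed pairs and one open pair, with a factorisation identity | one cut, (4) |
| Finiteness | separate open-pair estimates under (A1) and (A2), the first needing a further decomposition | one flow inequality and Lemma 3 |
| Earlier result needed | the first-moment theorem of [MW, §1] | none |
| Finiteness for $\theta>2$ | indicated as an adaptation of the case $\theta=2$ | proved together with $\theta=2$ |

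Lemma 3 uses the classical method of negative drift; see [PR] for related moment bounds. It is also a relative of the Burkholder–Rosenthal inequalities [B], and the elementary $\varepsilon$-inequality in its proof is of the kind used in [BL]. Subtracting conditional means is a standard device for ARCH(∞) processes [GKL, GS]. No result from these papers is used above.

**Remark.** Avoiding open pairs also removes a difficulty when $\theta>2$. An open pair is a pair of paths starting at $0$ with no other common vertex. The adaptation indicated in the arXiv version of [MW] requires

$$\sum_{(s,t)\text{ open}}\|w(s)\,b_{\max s}\,w(t)\,b_{\max t}\|_{\theta/2}<\infty.$$

This can fail under the hypotheses of Theorem 1. Take (A1) and $\theta=4$. Let $\mathbb P(J=j)=2^{-j}$ for $j\ge1$, and put

$$A_j=\eta\,j^{-2/3}\,2^{j/4}\,\mathbf 1_{\{J=j\}},\qquad B=J^{-1/3}\,2^{J/4}.$$

Since $A_iA_j=0$ for $i\ne j$, the only closed pairs of non-zero weight are $((0,j),(0,j))$. So $e^{\tilde\phi_2(4)}$ and the sum in (b) both equal $\eta^2\sum_jj^{-4/3}$. Also $e^{\tilde\phi_1(2)}=\eta\sum_jj^{-2/3}2^{-j/4}$ and $\mathbb EB^4=\sum_jj^{-4/3}$. Hence (a)–(c) hold for small $\eta>0$. However, the open pairs $((0),(0,j))$ alone contribute

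$$\|B\|_2\sum_j\|BA_j\|_2=\|B\|_2\sum_j\frac{\eta}{j}=\infty.$$

That route therefore needs an additional argument when $B$ depends on the $A_j$. Section 2 covers this case without change.

## References

[B] D. L. Burkholder, Distribution function inequalities for martingales, *Ann. Probab.* 1 (1973), 19–42.

[BL] H. Brézis and E. Lieb, A relation between pointwise convergence of functions and convergence of functionals, *Proc. Amer. Math. Soc.* 88 (1983), 486–490.

[DW] P. Doukhan and O. Wintenberger, Weakly dependent chains with infinite memory, *Stochastic Process. Appl.* 118 (2008), 1997–2013.

[GKL] L. Giraitis, P. Kokoszka and R. Leipus, Stationary ARCH models: dependence structure and central limit theorem, *Econometric Theory* 16 (2000), 3–22.

[GS] L. Giraitis and D. Surgailis, ARCH-type bilinear models with double long memory, *Stochastic Process. Appl.* 100 (2002), 275–300.

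[K] H. Kesten, Random difference equations and renewal theory for products of random matrices, *Acta Math.* 131 (1973), 207–248.

[MW] P. Maillard and O. Wintenberger, Moment conditions for random coefficient AR(∞) under non-negativity assumptions, *Braz. J. Probab. Stat.* 38 (2024), 88–107; arXiv:2207.07069. Section numbers and comments on the proof refer to the arXiv text dated 14 July 2022.

[NQ] D. F. Nicholls and B. G. Quinn, *Random Coefficient Autoregressive Models: An Introduction*, Lecture Notes in Statistics 11, Springer, 1982.

[P] D. T. Pham, The mixing property of bilinear and generalised random coefficient autoregressive models, *Stochastic Process. Appl.* 23 (1986), 291–300.

[PR] R. Pemantle and J. S. Rosenthal, Moment conditions for a sequence with negative drift to be uniformly bounded in $L^r$, *Stochastic Process. Appl.* 82 (1999), 143–155.
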